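\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{main}{Theorem}

\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathfrak X}
\newcommand{\Orb}{\mathcal O}
\newcommand{\C}{\mathfrak C^{\mathrm{nil}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Nilpotent commuting varieties]{A short proof of Premet's theorem on nilpotent commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group with simply connected derived subgroup, over an algebraically closed field whose characteristic is zero or good for $G$. Premet proved that the variety of commuting nilpotent pairs in $\Lie G$ is equidimensional, with one component for each distinguished nilpotent orbit. We give a short proof which treats all root systems and all these characteristics at once. Apart from textbook facts, it uses only the finiteness of the number of nilpotent orbits and the existence of a Springer isomorphism.
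\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, $k$ is an algebraically closed field and $p\ge 0$ is its characteristic. In \cite{Pr}, Premet found the irreducible components of the variety of commuting nilpotent pairs in a reductive Lie algebra over $k$, settling a conjecture of Baranovsky \cite{Bar}. This note gives a short proof of his theorem.

For $\mathfrak{sl}(n)$ the theorem says that the variety is irreducible. Baranovsky had deduced this from the irreducibility of the punctual Hilbert scheme of the plane, known for $p=0$ by Brian\c con \cite{Br} and for $p>n$ by Iarrobino \cite{Ia}. Basili \cite{Bas} gave a matrix proof for $p=0$ and $p\ge n/2$.

To state the general result, let $G$ be a connected reductive $k$-group such that $(G,G)$ is simply connected and $p$ is zero or good for $G$. Write $\N$ for the set of nilpotent elements of $\g=\Lie G$, and put
$$\C(\g)=\{(x,y)\in\N\times\N\mid [x,y]=0\}.$$
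The group $G$ acts on this variety diagonally. One calls $e\in\N$ \emph{distinguished} when the connected centraliser $Z_{(G,G)}(e)^\circ$ is unipotent. For such $e$, let $\mathfrak C(e)\subseteq\C(\g)$ be the closure of $G\cdot(e,\Lie Z_{(G,G)}(e))$.

\begin{main}[Premet]
Choose one element from each distinguished nilpotent orbit of $\g$, say $e_1,\dots,e_r$. Then
$$\C(\g)=\mathfrak C(e_1)\cup\dots\cup\mathfrak C(e_r).$$
The sets $\mathfrak C(e_i)$ are irreducible, each has dimension $\dim\,(G,G)$, and no two of them coincide.
\end{main}

The dimension count is easy and goes back to \cite[Theorem~2]{Bar}. The difficulty is to show that a non-distinguished orbit contributes no smaller component. Premet first reduces to elements $e$ with $Z_G(e)^\circ$ solvable. For $p=0$ he does this by $\mathfrak{sl}_2$-theory. For $p>0$ he goes through the root systems one by one, with long calculations in types $\mathrm E_7$ and $\mathrm E_8$. He then uses Bala--Carter theory to attach a distinguished element to $e$, and finishes with a degeneration. Recently Roman and Guralnick \cite[Sect.~4]{RG} proposed a shorter route for $p>0$. They take the theorem in characteristic $0$ as known and lift commuting pairs to that characteristic. The lifting relies on Jordan forms in the classical types and on the known structure of centralisers in the exceptional types.

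The proof below needs no reduction to solvable centralisers, no $\mathfrak{sl}_2$-triples, no Bala--Carter theory and no lifting. Its framework is taken from \cite[(3.5)--(3.7)]{Pr}. As there, we replace $\C(\g)$ by the variety of pairs $(u,x)$ with $u$ unipotent, $x$ nilpotent and $(\Ad u)\,x=x$. We deform this equation to $(\Ad g)\,x=t^mx$ along a cocharacter $\lambda$, and return to $t=1$ by a dimension theorem. Goodwin and R\"ohrle \cite[Sect.~2]{GR} adapted Premet's degeneration to nilradicals in characteristic $0$. They exclude an element when it is homogeneous of degree $1$ for a suitable grading but not generic in that degree, and our argument is close to theirs in spirit.

Two changes account for the simplification. First, we deform a whole maximal connected unipotent subgroup of $Z_G(e)$, where Premet deforms the unipotent radical. This removes the case analysis. Second, we do not look for a distinguished element above $e$. To exclude $e$ it suffices to gain one dimension, and for this it suffices that $\lambda$ have one suitable extra eigenvector of the same weight as $e$. Such a $\lambda$ is found by maximising a ratio over the weights of a two-dimensional torus.

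Section~2 sets up the framework and deals with distinguished orbits. Section~3 excludes the other orbits and completes the proof. In Section~4 we recall the application to Hilbert schemes and comment on bad primes.

\section{\bf The distinguished case}

\sub{2.1} The differential of the map from $G$ to the torus $G/(G,G)$ kills $\N$, so $\N\subseteq\Lie\,(G,G)$. Also $G=Z(G)\cdot(G,G)$. Hence the theorem for $G$ is the same statement as the theorem for $(G,G)$. It is obvious if $(G,G)=1$. In Sections~2 and~3 we therefore take $G$ to be nontrivial, semisimple and simply connected.

We write $g\cdot x$ for $(\Ad g)\,x$, and let $G$ act on itself by conjugation. The orbit of $e\in\N$ is $\Orb(e)$, its centraliser in $\g$ is $\z(e)$, and $\U$ is the unipotent variety of $G$. All varieties and subgroups are reduced. We quote the following classical results.

\begin{itemize}
\item[(A)] $G$ has finitely many orbits on $\N$; see \cite{Ri}.

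\item[(B)] There is a $G$-equivariant isomorphism of varieties $\eta\colon\U\to\N$; see \cite{Sp} and \cite[Cor.~9.3.4]{BR}. On a factor $\SL(n)$ one can take $\eta(u)=u-1$.

\item[(C)] Let $B$ be a Borel subgroup of a connected linear algebraic group $H$. Then $B=D\ltimes V$, where $D$ is a maximal torus and $V$ is a maximal connected unipotent subgroup of $H$. Subgroups of each of these two kinds form a single conjugacy class. Every element of $H$ is conjugate into $B$, and every unipotent element into $V$. Every semisimple element of $B$ is $V$-conjugate into $D$. The centraliser in $V$ of a subtorus of $D$ is connected. See \cite[10.6, 11.3, 11.10]{Bo}.
\end{itemize}

Following \cite[(3.5)]{Pr}, we work with the variety
$$\X=\{(u,x)\in\U\times\N\mid u\cdot x=x\}.$$

\begin{lemma}\label{transport}
The map $(u,x)\mapsto(x,\eta(u))$ is a $G$-equivariant isomorphism from $\X$ onto $\C(\g)$. For each $e\in\N$ we have
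$$\eta\big(\U\cap Z_G(e)\big)=\N\cap\z(e)\qquad\text{and}\qquad \U\cap Z_G(e)\subseteq Z_G(e)^\circ.$$
\end{lemma}

\begin{proof}
Let $u\in\U$. The orbit maps $g\mapsto gug^{-1}$ and $g\mapsto g\cdot\eta(u)$ differ by the isomorphism $\eta$, so their differentials at $1$ have the same kernel. In other words, for $x\in\g$ we have $u\cdot x=x$ if and only if $[x,\eta(u)]=0$. This gives the isomorphism and the displayed equality. The set $\N\cap\z(e)$ is a cone, hence connected. So $\U\cap Z_G(e)$ is connected as well, and it contains $1$.
\end{proof}

\sub{2.2} For $e\in\N$, let $\X(e)$ be the closure of $\{(u,x)\in\X\mid x\in\Orb(e)\}$. Let $V$ be any maximal connected unipotent subgroup of $Z_G(e)$. By Lemma~\ref{transport} and (C), each unipotent element of $Z_G(e)$ is $Z_G(e)$-conjugate into $V$. Therefore
\begin{equation}\label{stratum}
\X(e)=\overline{G\cdot(V,e)},
\end{equation}
and $\X(e)$ is irreducible.

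\begin{prop}\label{dist}
If $e$ is distinguished, then $\dim\X(e)=\dim G$, and the isomorphism of Lemma~\ref{transport} carries $\X(e)$ onto $\mathfrak C(e)$.
\end{prop}

\begin{proof}
Here $V=Z_G(e)^\circ=\U\cap Z_G(e)$. The fibres of the projection $G\cdot(V,e)\to\Orb(e)$ are conjugates of $V$, so
$$\dim\X(e)=\dim\Orb(e)+\dim Z_G(e)=\dim G.$$
The set $\eta(V)=\N\cap\z(e)$ is closed and irreducible of dimension $\dim V$, and it contains $\Lie V$. Hence $\eta(V)=\Lie V=\Lie Z_G(e)$, which proves the second assertion.
\end{proof}

\section{\bf The non-distinguished case}

\sub{3.1} For a cocharacter $\mu\colon k^*\to G$, we let $\g(i;\mu)$ be the subspace of $\g$ on which $\mu(t)$ acts as $t^i$, and $Z(\mu)$ the centraliser of $\mu(k^*)$ in $G$. If $i>0$, the elements of $\g(i;\mu)$ raise $\mu$-weights in every representation of $G$, so $\g(i;\mu)\subseteq\N$.

In (3.1) and (3.2) we fix a nonzero $e\in\N$ which is not distinguished. Let $H$ be the identity component of the stabiliser of the line $ke$ in $G$. Choose a Borel subgroup $B=D\ltimes V$ of $H$ as in (C). The unipotent group $V$ fixes $e$, and $Z_G(e)^\circ\subseteq H$. So $V$ is a maximal connected unipotent subgroup of $Z_G(e)$, and \eqref{stratum} applies to it.

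We need two cocharacters of $D$. By (A), infinitely many multiples of $e$ lie in a single orbit. Hence $H$ acts on $ke$ by a nontrivial character, and by (C) this character is nontrivial on $D$. So there is a cocharacter $\mu$ of $D$ with
$$e\in\g(a;\mu)\quad\text{for some }a>0.$$
Since $e$ is not distinguished, $Z_G(e)^\circ$ contains a nontrivial torus. This torus is $H$-conjugate into $D$, and $H$ normalises $Z_G(e)$. So there is also a nontrivial cocharacter $\nu$ of $D$ with
$$e\in\g(0;\nu).$$

\begin{lemma}\label{cochar}
There are a cocharacter $\lambda$ of $D$ and positive integers $m,j$ such that
\begin{itemize}
\item[(i)] $e\in\g(m;\lambda)$;
\item[(ii)] the subspace $W=\g(m;\lambda)\cap\g(j;\nu)$ is nonzero;
\item[(iii)] $Z(\lambda)\subseteq Z(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi$ be the root system of $G$ with respect to a maximal torus $T\supseteq D$. As $G$ is semisimple and $\nu$ is nontrivial, there are roots $\alpha$ with $\langle\alpha,\nu\rangle>0$. Among these choose one, $\beta$, at which the ratio
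$$\frac{a-\langle\alpha,\mu\rangle}{\langle\alpha,\nu\rangle}$$
is largest. Put $i=\langle\beta,\mu\rangle$ and $j=\langle\beta,\nu\rangle$. In additive notation, define
$$\lambda=j\mu+(a-i)\nu,\qquad m=ja.$$
Then $e$ and the root space $\g_\beta$ both have $\lambda$-weight $m$, which gives (i) and (ii).

If $\alpha\in\Phi$ and $\langle\alpha,\nu\rangle>0$, the choice of $\beta$ yields
$$\langle\alpha,\lambda\rangle=j\langle\alpha,\mu\rangle+(a-i)\langle\alpha,\nu\rangle\ \ge\ j\langle\alpha,\mu\rangle+j\big(a-\langle\alpha,\mu\rangle\big)=m>0.$$
As $\Phi=-\Phi$, every root orthogonal to $\lambda$ is thus orthogonal to $\nu$. The group $Z(\lambda)$ is generated by $T$ and the root subgroups for the roots orthogonal to $\lambda$, so (iii) follows.
\end{proof}

\noindent{\bf Example.} Take $G=\SL(3)$ and $e=E_{12}$, with $\mu(t)=\mathrm{diag}(t,t^{-1},1)$ and $\nu(t)=\mathrm{diag}(t,t,t^{-2})$. The recipe gives $\lambda(t)=\mathrm{diag}(t^6,1,t^{-6})$, $m=6$ and $W=kE_{23}$.

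\sub{3.2} Keep $\lambda,m,j$ and $W$ as in Lemma~\ref{cochar}. Moving $e$ in the direction of $W$ takes it out of its orbit closure.

\begin{lemma}\label{leave}
If $0\ne w\in W$, then $e+w\notin\overline{\Orb(e)}$.
\end{lemma}

\begin{proof}
We have $\nu(s)\cdot(e+w)=e+s^jw$ for $s\in k^*$, so $e\in\overline{\Orb(e+w)}$. It is therefore enough to show that $e$ and $e+w$ are not conjugate. We show that the stabilisers of the lines $ke$ and $k(e+w)$ have different ranks.

The stabiliser of $k(e+w)$ contains $\lambda(k^*)$. Let $S$ be a maximal torus of this stabiliser containing $\lambda(k^*)$. By Lemma~\ref{cochar}(iii), $S$ commutes with $\nu(k^*)$, so it preserves $\g(0;\nu)$ and $\g(j;\nu)$. These subspaces contain $e$ and $w$ respectively, so $S$ stabilises $ke$. Thus $S\cdot\nu(k^*)$ is a torus stabilising $ke$. It is strictly larger than $S$, because $\nu(k^*)$ does not stabilise $k(e+w)$.
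\end{proof}

\sub{3.3} We come to the main step.

\begin{prop}\label{key}
If $e\in\N$ is not distinguished, then $\X(e)$ is not an irreducible component of $\X$.
\end{prop}

\begin{proof}
The set $\X(0)=\U\times\{0\}$ is properly contained in the irreducible subset $\{(u,s\,\eta(u))\mid u\in\U,\ s\in k\}$ of $\X$. So we may suppose that $e\ne0$ and use the notation of (3.1). We regard $G$ as a closed subgroup of some $\GL(n)$.

\smallskip\noindent
(1) The group $V_0=V\cap Z(\lambda)$ is unipotent, and connected by (C). It preserves $W$ by Lemma~\ref{cochar}(iii), so it fixes a nonzero vector $w\in W$. Let $G$ act on $k^*\times G\times\N$, trivially on the first factor, and consider the irreducible closed subsets
\begin{align*}
Y_0&=\overline{G\cdot\{(1,\,v,\,e)\mid v\in V\}},\\
Y_1&=\overline{G\cdot\{(t,\,\lambda(t)v,\,e)\mid t\in k^*,\ v\in V\}},\\
Y_2&=\overline{G\cdot\{(t,\,\lambda(t)v,\,e+sw)\mid t\in k^*,\ v\in V_0,\ s\in k\}}.
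\end{align*}
Note that $e+sw\in\g(m;\lambda)\subseteq\N$, and that $Y_0=\{1\}\times\X(e)$ by \eqref{stratum}.

\smallskip\noindent
(2) We claim that $Y_0\subsetneq Y_1\subsetneq Y_2$. The first strict inclusion is clear.

For all but finitely many $t$, the eigenspaces of $\lambda(t)$ in $k^n$ are the weight spaces of $\lambda$, so that $Z_G(\lambda(t))=Z(\lambda)$. Take such a $t$ and any $v\in V$. By (C), the semisimple part of $\lambda(t)v\in B$ is $V$-conjugate to an element of $D$. Comparing images in $B/V$, we see that this element is $\lambda(t)$. Hence $\lambda(t)v$ is $V$-conjugate to $\lambda(t)v_0$ for some $v_0\in V$ commuting with $\lambda(t)$, that is, for some $v_0\in V_0$. Since $V$ fixes $e$, it follows that $(t,\lambda(t)v,e)\in Y_2$. As $Y_2$ is closed, this holds for every $t\in k^*$. Thus $Y_1\subseteq Y_2$.

The third coordinate of each point of $Y_1$ lies in $\overline{\Orb(e)}$. By Lemma~\ref{leave}, the point $(1,1,e+w)$ of $Y_2$ is not in $Y_1$. The claim follows, and so $Y_0$ has codimension at least $2$ in $Y_2$.

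\smallskip\noindent
(3) Every point $(t,g,x)$ of $Y_2$ satisfies the two conditions
$$g\cdot x=t^mx,\qquad \text{$g$ and $\lambda(t)$ have the same characteristic polynomial.}$$
Indeed, these conditions are closed and $G$-invariant. They hold at the points $(t,\lambda(t)v,e+sw)$ with $v\in V_0$, because $v$ is unipotent, commutes with $\lambda(t)$, and fixes $e$ and $w$. For $t=1$ they say that $(g,x)\in\X$.

So the zero set of the function $t-1$ on $Y_2$ is contained in $\{1\}\times\X$. By Krull's principal ideal theorem, each irreducible component of this zero set has codimension $1$ in $Y_2$. One of these components contains $Y_0=\{1\}\times\X(e)$, and by part~(2) it contains $Y_0$ properly. Hence $\X(e)$ is not a maximal irreducible subset of $\X$.
\end{proof}

\sub{3.4} {\it Proof of the Theorem.} By (A), $\X$ is the union of finitely many irreducible closed sets $\X(e)$, so each of its components is one of them. Proposition~\ref{key} now gives $\X=\X(e_1)\cup\dots\cup\X(e_r)$. By Lemma~\ref{transport} and Proposition~\ref{dist},
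$$\C(\g)=\mathfrak C(e_1)\cup\dots\cup\mathfrak C(e_r),$$
and each $\mathfrak C(e_i)$ is irreducible of dimension $\dim G$. The image of $\mathfrak C(e_i)$ under the first projection has closure $\overline{\Orb(e_i)}$. Different orbits have different closures, so the $\mathfrak C(e_i)$ are pairwise distinct. \qed

\section{\bf Applications and concluding remarks}

\sub{4.1} Let $\mathcal H_n$ be the variety of ideals of colength $n$ in $k[[x,y]]$. Every prime is good for $\GL(n)$, so the argument above also gives a short proof of the following result. We recall its deduction from \cite{Bar} and \cite[(4.1)]{Pr}.

\begin{cor}
In every characteristic, $\mathcal H_n$ is irreducible of dimension $n-1$.
\end{cor}

\begin{proof}
A nilpotent matrix with two or more Jordan blocks is centralised by a nontrivial torus of $\SL(n)$. So only the regular orbit can be distinguished, and $\C(\mathfrak{gl}(n))$ is irreducible of dimension $n^2-1$. The triples $(a,b,v)\in\C(\mathfrak{gl}(n))\times k^n$ with $k[a,b]\,v=k^n$ form a nonempty open subset, which is irreducible of dimension $n^2+n-1$. Sending a triple to the ideal $\{f\mid f(a,b)v=0\}$ is a morphism from this subset onto $\mathcal H_n$. Its fibres are free $\GL(n)$-orbits, and the result follows.
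\end{proof}

\sub{4.2} The assumption on $p$ was used only through (A) and (B), and (A) holds in every characteristic; see \cite{HS}. So, even when $p$ is bad, Section~3 shows that $\overline{G\cdot(V,e)}$ is not a component of $\X$ for any nonzero non-distinguished $e$. What is lost in that case is Lemma~\ref{transport}, which links $\X$ with $\C(\g)$ and places the unipotent elements of $Z_G(e)$ in its identity component. The argument therefore leaves aside the question, raised in \cite[(4.3)]{Pr}, of whether $\C(\g)$ is equidimensional for bad $p$.

\end{document}
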